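\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\setlist{itemsep=1pt,parsep=0pt,topsep=4pt}
\tikzset{vx/.style={circle,fill=black,inner sep=0pt,minimum size=4pt}}

\title{A Short Proof That Triangulations Admit\\ Dominating Sets of Size $2n/7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Christiansen, Rotenberg and Rutschmann that planar triangulations on $n>10$ vertices have domination number at most $2n/7$. The proof covers their full statement for skeletal triangulations, with the same penalty terms and the same three exceptional graphs.

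The original argument classifies the pieces that can hang off a small cut and then treats more than forty cases. Here, cuts are handled by arithmetic modulo $7$. Most of the remaining cases are replaced by one averaging lemma, which compares two adjacent candidates for the dominating set.
\end{abstract}

\section{Introduction}

A set $S$ of vertices \emph{dominates} a vertex $v$ if $S$ contains $v$ or a neighbour of $v$. The \emph{domination number} $\gamma(G)$ is the least size of a set that dominates all vertices of $G$. We consider plane graphs that are \emph{internally triangulated}, meaning that the boundary of each bounded face is a triangle. Such a graph is a \emph{near-triangulation} if it is $2$-connected, and a \emph{triangulation} if its outer face is a triangle too.

Matheson and Tarjan~\cite{MT} proved $\gamma\le n/3$ for near-triangulations on $n$ vertices, and conjectured $\gamma\le n/4$ for large triangulations. One line of subsequent work treats special classes, such as triangulations of maximum degree six~\cite{KP}, Hamiltonian triangulations~\cite{PYZ} and maximal outerplanar graphs~\cite{CW,Tok}. Another seeks bounds for all triangulations, by induction over a larger class of graphs. This is how \v{S}pacapan~\cite{Spa} obtained $17n/53$, and how Christiansen, Rotenberg and Rutschmann~\cite{CRR} obtained $2n/7$. To our knowledge, $2n/7$ is still the best general bound, and \cite{CRR} contains its only proof.

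\subsection{Our contributions}

We take the following notions from~\cite{CRR}.

\begin{definition}[Skeletal triangulations]
An internally triangulated plane graph is a \emph{skeletal triangulation} if it is connected and has minimum degree at least $2$. An \emph{ear} is a bounded face incident with a vertex of degree $2$. A \emph{bad 5-wheel} is a five-vertex wheel subgraph whose outer $4$-cycle passes consecutively through two boundary vertices that have degree $3$ in the whole graph.
\end{definition}

\begin{definition}[Sporadic graphs]
The \emph{sporadic graphs} are the octahedron, the \emph{3-bifan} (the octahedron minus a boundary edge), and the ten-vertex \emph{special heptagon} of Figure~\ref{fig:all}.
\end{definition}

\noindent We give a new proof of the main theorem of~\cite{CRR}, in its precise form.

\begin{theorem}\label{thm:main}
Suppose that a skeletal triangulation $G$ has $n$ vertices, $e$ ears, $f$ bad 5-wheels and $t$ cut vertices of degree $2$. If $G$ is not sporadic, and in particular if $n>10$, then
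\[
\gamma(G)\le\Big\lfloor\frac{2n+e+f+t}{7}\Big\rfloor .
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Every $3$-connected near-triangulation on $n$ vertices that is not sporadic has $\gamma\le\lfloor 2n/7\rfloor$. In particular, this holds for every triangulation on $n>10$ vertices.
\end{corollary}

The proof uses only elementary facts about plane graphs. It needs neither the rooted graphs and fourteen ``acts as'' types of~\cite{CRR}, nor the earlier domination bounds that are applied there to outerplanar graphs. We do not revisit the algorithm or the lower bounds of~\cite{CRR}.

\paragraph{What is borrowed.}
The choice of what to penalise, the sporadic graphs, and the plan of first removing small cuts and then deleting boundary edges all come from~\cite{CRR}. So do several individual reductions, in particular the two that select a pair of vertices (Sections~\ref{sec:33} and~\ref{sec:end}). The algorithm in~\cite{CRR} predicts the behaviour of one side of a cut from its potential; our treatment of cuts turns that idea into a direct argument. Deleting a vertex together with the neighbours that its removal would damage goes back to~\cite{Spa}. Weighting undominated (white) and dominated (blue) vertices is a standard device, used for example by Bujt\'as and Klav\v{z}ar~\cite{BK}. The main new ingredient is Lemma~\ref{lem:two}, together with the way it determines the boundary of a minimal counterexample.

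\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9,baseline=(current bounding box.center)]
\node[vx,label=above:$a$] (a) at (0,2) {};
\node[vx,label=above:$b$] (b) at (2,2) {};
\node[vx,label=below:$a'$] (aa) at (0,0) {};
\node[vx,label=below:$b'$] (bb) at (2,0) {};
\node[vx,label=above:$c$] (c) at (1,1) {};
\fill[gray,opacity=0.25] (0,0)--(2,0)--(1,1)--cycle;
\draw (aa)--(a)--(b)--(bb)--(aa)--(c)--(b) (a)--(c)--(bb);
\end{tikzpicture}\hfill
\begin{tikzpicture}[scale=1,baseline=(current bounding box.center)]
\foreach \n/\i in {u/0,v/1,w/2,x/3,y/4,z/5}
  \node[vx,label=above:$\n$] (\n) at (\i,0) {};
\node[vx,label=below:$p$] (p) at (1,-1) {};
\node[vx,label=below:$q$] (q) at (2.9,-2.1) {};
\node[vx,label=left:$c$] (c) at (3.6,-0.7) {};
\fill[gray,opacity=0.25] (2.9,-2.1)--(3.6,-0.7)--(5,0)--cycle;
\draw (u)--(v)--(w)--(x)--(y)--(z) (u)--(p)--(w) (v)--(p);
\draw (w)--(q)--(x)--(c)--(y) (q)--(c)--(z)--(q);
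\draw[dotted] (p)--(q);
\end{tikzpicture}\hfill
\begin{tikzpicture}[scale=0.8,baseline=(current bounding box.center)]
\foreach \n/\a in {t/270,u/219,v/167,w/116,x/64,y/13,z/321}{
  \node[vx] (\n) at (\a:2) {};
  \node at (\a:2.35) {$\n$};}
\node[vx,label=above:$q$] (q) at (0,0) {};
\node[vx,label=above left:$p$] (p) at (167:1) {};
\node[vx,label=above right:$c$] (c) at (13:1) {};
\draw (t)--(u)--(v)--(w)--(x)--(y)--(z)--(t);
\foreach \n in {u,v,w,q} \draw (p)--(\n);
\foreach \n in {x,y,z,q} \draw (c)--(\n);
\foreach \n in {t,u,w,x,z} \draw (q)--(\n);
\end{tikzpicture}
\caption{(Left) A 3-pair $\{a,b\}$ with hub $c$. (Middle) A boundary vertex $v$ of degree $3$, and a vertex $x$ of degree $4$ that is weak towards $w$. Shaded triangles may contain further vertices. (Right) The special heptagon. Its boundary is $tuvwxyz$, and $N(p)=\{u,v,w,q\}$, $N(c)=\{x,y,z,q\}$, $N(q)=\{t,u,p,w,x,c,z\}$.}
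\label{fig:all}
\end{figure}

\subsection{Further related work}

The bound $n/3$ holds for triangulations of every closed surface~\cite{FM}. In the plane it also holds for independent domination~\cite{FIJR}. A weighted induction in which marked vertices need not be dominated was recently applied to cubic graphs in~\cite{CSZ}.

\section{Main Techniques}

We prove a statement about all internally triangulated graphs, in which only the white vertices have to be dominated. Every vertex has weight $2$, and certain white configurations of low degree, called \emph{defects}, carry an extra penalty. The aim is to pay $7$ units of weight for each vertex of the dominating set.

The central step concerns a triangle $vgg'$ at the boundary. Deleting it frees $6$ units, and either $g$ or $g'$ dominates it. The deletion creates, say, $m$ defects next to $g$ alone and $m'$ next to $g'$ alone. If we select $g$, the defects next to $g'$ cost $m'$. Those next to $g$ turn into a profit, because each contains a dominated vertex that can be deleted cheaply. All but at most one of them yield $2$ units, and the remaining one yields at least $1$. Selecting $g'$ reverses the roles. So one of the two choices frees $7$ units unless $m=m'\le1$, and this balance says a great deal about the boundary.

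\section{A sketch of the full proof}

We show that a minimal counterexample has the following properties, in this order.
\begin{enumerate}
\item It has no bad 5-wheel, cut vertex, vertex of degree $2$ or chord (Sections~\ref{sec:first}--\ref{sec:chord}).
\item Its boundary contains vertices of degree $3$, but no two consecutive ones (Sections~\ref{sec:edge} and~\ref{sec:33}).
\item Every boundary vertex next to one of these has degree $4$ (Section~\ref{sec:three}).
\item It is sporadic, which is a contradiction (Section~\ref{sec:end}).
\end{enumerate}

\section{Setting up}

All graphs are finite and simple. \emph{Boundary} vertices and edges are those incident with the outer face; the other vertices are \emph{interior}. We use the following standard facts freely.

Deleting a boundary vertex or edge from an internally triangulated graph leaves it internally triangulated and creates no new bounded face. The neighbours of a deleted vertex end up on the boundary. Hence we may delete any connected set of vertices that meets the boundary.

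The boundary of a near-triangulation is a cycle, and every other edge lies on two bounded faces. The neighbours of a boundary vertex $v$, in their order around $v$, form a path between the two vertices next to $v$ on the boundary. We call this path the \emph{fan} of $v$. A \emph{chord} is an edge between non-consecutive boundary vertices. A near-triangulation on at least four vertices is $3$-connected exactly when it has no chord.

\subsection{Defects}

\begin{definition}[Defect]
A \emph{3-pair} is a set $\{a,b\}$ with $N(a)=\{b,c,a'\}$ and $N(b)=\{a,c,b'\}$, where $a'b'c$ is a triangle. These five vertices form its \emph{wheel}, with \emph{hub} $c$ and \emph{rim} $a'abb'$.

A \emph{defect} is a 3-pair or a set $\{a\}$ with $\deg(a)\le2$. Its \emph{centre} is the hub in the first case and $a$ in the second. The \emph{flanks} of a vertex in a defect are its neighbours other than the hub, if there is one.
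\end{definition}

\noindent In a 3-pair, the two flanks $b,a'$ of $a$ are non-adjacent. The sporadic graphs have no defects.

\begin{lemma}\label{lem:defect}
Let $H$ be internally triangulated.
\begin{enumerate}[label=(\alph*)]
\item For a 3-pair as above, $a'ac$, $abc$ and $bb'c$ are bounded faces, $a'a$, $ab$ and $bb'$ are boundary edges, and $c$ lies inside the rim.
\item If a vertex of a defect lies on the wheel of a 3-pair, then the two have the same centre. Also, no vertex of a 3-pair has a neighbour of degree at most $2$.
\item Suppose $H$ arises from an internally triangulated graph $G$ by repeatedly deleting boundary vertices, and $a$ lies in a defect of $H$. If $agr$ is a bounded face of $G$ with $g\notin H$ and $r\in H$, then $r$ is a flank of $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The ends of each of the three edges have $c$ as their only common neighbour. So each edge lies on only one bounded face. That face is inside the rim, and its third vertex is $c$.

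(b) Every vertex of a wheel has degree at least $3$, and the hub has degree at least $4$. So the vertex in question belongs to a 3-pair and lies on the rim of the given wheel. The hub of this wheel is adjacent to both other neighbours of the vertex, and is therefore not one of its flanks.

(c) Otherwise $r$ is the hub, and by (a) the edge $ar$ already lies on two faces that avoid $g$.
\end{proof}

\subsection{The main result}

A \emph{coloured graph} is an internally triangulated plane graph, possibly disconnected, whose vertices are each white or blue. For a coloured graph, $\gamma$ is the least size of a set that dominates the white vertices; the set may contain blue vertices. A defect is \emph{white} if all its vertices are. A \emph{sporadic component} is a component that is a sporadic graph and has only white boundary vertices.

\begin{definition}[Penalty and weight]
The \emph{penalty} $\pi(G)$ of a coloured graph $G$ is the sum of
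\begin{itemize}
\item $1$, $3$ or $5$ for each white vertex of degree $2$, $1$ or $0$, respectively,
\item $1$ for each vertex that is the hub of some white 3-pair, and
\item $2$ for each sporadic component.
\end{itemize}
The \emph{weight} of $G$ is $\Psi(G)=2|V(G)|+\pi(G)$.
\end{definition}

\noindent By Lemma~\ref{lem:defect}(b), defects that intersect have the same centre. Thus
\begin{equation}\label{eq:one}
\text{the defects containing a given vertex of degree at least $2$ contribute at most $1$ to $\pi$.}
\end{equation}

\begin{theorem}\label{thm:col}
Every coloured graph $G$ satisfies $7\gamma(G)\le\Psi(G)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each ear, colour all but one of the degree-$2$ vertices blue. Colour everything else white. Each blue vertex has the same closed neighbourhood as a white one, so $\gamma$ is unchanged. A degree-$2$ vertex is a cut vertex or lies in an ear. By Lemma~\ref{lem:defect}(a), distinct hubs give distinct bad 5-wheels. Hence $\pi\le e+f+t$, and Theorem~\ref{thm:col} applies.
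\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $n\le5$, one vertex dominates the graph. Otherwise colour all vertices white. If there is no 3-pair, then $\Psi=2n$. If $\{a,b\}$ is a 3-pair, its rim is the whole boundary, by Lemma~\ref{lem:defect}(a) and the absence of chords. Deleting $a'b'$ then leaves a chordless near-triangulation with five boundary vertices. This graph has no 3-pair, by the same reasoning, and is not sporadic. So its weight is $2n$, and Theorem~\ref{thm:col} applies.
\end{proof}

\subsection{Toolbox: Sporadic graphs}

\begin{lemma}\label{lem:spor}
\begin{enumerate}[label=(\alph*)]
\item Theorem~\ref{thm:col} holds for every colouring of a sporadic graph.
\item Let $G$ arise from a sporadic graph by adding an edge between two vertices at distance two along the boundary. Then $G$ is the octahedron or $7\gamma(G)\le2|V(G)|$.
\end{enumerate}
\end{lemma}
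\begin{proof}
In the octahedron and the 3-bifan, the antipode of a boundary vertex dominates all other vertices. Adding an edge to the 3-bifan as in (b) restores the octahedron or creates a vertex adjacent to all others. In the special heptagon, each set below dominates all vertices but one, and it dominates that one too once the listed edge is added.
\begin{center}
\begin{tabular}{@{}lcccc@{}}\toprule
set & $\{w,q\}$ & $\{p,y\}$ & $\{p,z\}$ & $\{u,x\}$\\
missed vertex & $y$ & $t$ & $x$ & $z$\\
added edge & $wy$ & $ty$ & $xz$ & $uz$\\ \bottomrule
\end{tabular}
\end{center}
Up to reflection, this covers all boundary vertices and all possible edges. This proves (b), and also (a) when some boundary vertex is blue. Otherwise the weights are $14,14,22$, and adding the missed vertex gives dominating sets of sizes $2,2,3$.
\end{proof}

\subsection{Toolbox: Moves}

Let $\emptyset\ne S\subseteq Z\subseteq N[S]$, where $Z$ is connected and meets the boundary. To \emph{select $S$ and delete $Z$} is to form $H=G-Z$ and colour the remaining neighbours of $S$ blue. We call this a \emph{move}. Clearly $\gamma(G)\le\gamma(H)+|S|$. A white vertex of $H$ is \emph{touched} if it has a neighbour in $Z$. A white defect of $H$ without touched vertices is already a white defect of $G$, with the same penalty.

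\begin{lemma}\label{lem:move}
If $G$ is $k$-connected and fewer than $k$ vertices of $Z$ have a neighbour outside $N[S]$, then $H$ has no sporadic component.
\end{lemma}
\begin{proof}
A component of $H$ with no neighbour of $S$ would be separated from $S$ by fewer than $k$ vertices. So each component contains a neighbour of $S$, which is a blue boundary vertex.
\end{proof}

Deleting a blue boundary vertex cannot decrease $\gamma$, and it saves $2$ units of weight before penalties. The next lemma bounds those penalties.

\begin{lemma}[Deleting a blue vertex]\label{lem:blue}
Let $a$ be a blue vertex in a defect of $H$, and let $j$ be its number of white flanks. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $j=0$, or
\item $a$ lies in a 3-pair, or
\item $a$ has exactly two neighbours, they are adjacent, and the white ones have degree at least $3$.
\end{enumerate}
Then $\Psi(H-a)\le\Psi(H)-2+j$.
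\end{lemma}
\begin{proof}
Note that $a$ is a boundary vertex. If $a$ lies in a 3-pair, its partner has degree $2$ in $H-a$. The hub is adjacent to this partner and keeps degree at least $3$, so it lies in no defect of $H-a$. Hence, in all cases, a new or more expensive white defect contains a white flank of $a$. These flanks keep degree at least $2$, so by~\eqref{eq:one} they add at most $j$ to the penalty.

A new sporadic component contains a neighbour of $a$, but no blue neighbour of $a$ and no vertex of degree $2$. This is possible only in case (iii) with $j=2$. Then the component has no defects, and its penalty is $2=j$.
\end{proof}

\subsection{Toolbox: Two candidates}

Let $\ell,g,g',\ell'$ be consecutive boundary vertices of a near-triangulation $F$, where possibly $\ell=\ell'$. Put $H=F-\{g,g'\}$. A \emph{$g$-defect} is a defect of $H$ that meets $N(g)$ and avoids $N(g')$. Let $m$ be the number of centres of $g$-defects. Let $k$ be the number of centres of those $g$-defects that contain a neighbour of $g$ other than $\ell$. Define $g'$-defects, $m'$ and $k'$ symmetrically.

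\begin{lemma}[Two candidates]\label{lem:two}
Suppose that in $F$ the vertices $\ell,\ell'$ have degree at least $3$, neither is a degree-$3$ vertex with a degree-$2$ neighbour, and $\{\ell,\ell'\}$ is not a 3-pair. In $H$, colour the neighbours of $g$ blue and all other vertices white. Let $\pi_0$ be the penalty due to defects that avoid $N(g)\cup N(g')$. Then deleting suitable blue boundary vertices from $H$ leaves weight at most
\[
2|V(H)|+\pi_0+m'-m-k .
\]
\end{lemma}
\begin{proof}
Let $a\in V(H)$ be adjacent to $g$ but not to $g'$. The edge $ag$ lies on two bounded faces if $a\ne\ell$, and on one if $a=\ell$. The third vertices of these faces belong to $H$. As $\deg_F(\ell)\ge3$, we get $\deg_H(a)\ge2$ in both cases. If $a$ lies in a defect, Lemma~\ref{lem:defect}(c) shows that both its flanks are blue when $a\ne\ell$, and that at least one is blue when $a=\ell$.

By symmetry, neighbours of $g'$ that are not adjacent to $g$ also have degree at least $2$ in $H$. Since $F-g'$ is connected, every component of $H$ contains a neighbour of $g$, so there is no sporadic component. Hence $\pi(H)\le\pi_0+m'$.

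For each of the $m$ centres, choose a neighbour of $g$ in a $g$-defect with that centre, avoiding $\ell$ if possible. Exactly $k$ chosen vertices differ from $\ell$, and $m-k\le1$.

If $\ell$ was chosen, delete it first. We claim that Lemma~\ref{lem:blue} applies, so that the weight drops by at least $1$. This is clear if $\ell$ lies in a 3-pair of $H$. Otherwise the fan of $\ell$ in $F$ is a path $g,q,s$, and $q$ is blue. Case (iii) applies unless $s$ is white and $\deg_H(s)\le2$. In that event, since $\deg_F(s)\ge3$, the fan of $s$ is $\ell,q,g'$. But then $s=\ell'$ and $\{\ell,\ell'\}$ is a 3-pair of $F$, contrary to assumption.

Now delete the other $k$ chosen vertices one at a time. By Lemma~\ref{lem:defect}(b), none of the earlier deletions affects the wheel of a later vertex, if it has one. So each vertex still lies in a defect when its turn comes, and its flanks are blue. By Lemma~\ref{lem:blue}(i), each deletion saves $2$. The total saving is at least $(m-k)+2k=m+k$.
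\end{proof}

\section{The Proof}

Let $G$ be a counterexample to Theorem~\ref{thm:col} with as few vertices as possible, and subject to this with as few edges as possible. Put $n=|V(G)|$. Consider a move that selects $s$ vertices, possibly followed by deletions of blue boundary vertices. Its \emph{gain} is the total decrease in weight. By minimality,
\begin{equation}\label{eq:gain}
\text{the gain is less than $7s$.}
\end{equation}
Likewise, deleting a blue boundary vertex of $G$ must increase the weight.

\subsection{First reductions}\label{sec:first}

Both $\gamma$ and $\Psi$ add over components, so $G$ is connected. By Lemma~\ref{lem:spor}(a), it is not a sporadic graph. The closed neighbourhood of any white vertex contributes at least $7$ to $\Psi$. So $\gamma(G)\ge2$, and no vertex is adjacent to all others.

Suppose $\{a,b\}$ is a 3-pair with hub $c$. If $a$ or $b$ is blue, deleting it does not increase the weight, by Lemma~\ref{lem:blue}(ii). If both are white, select $c$ and delete $\{a,b,c\}$. No vertex is touched, Lemma~\ref{lem:move} applies, and the gain is at least $6+1$.

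\paragraph{Conclusion} $G$ has no 3-pair.

\subsection{Cut vertex}

Suppose $G$ is the union of connected graphs $G_1,G_2$, each on at least two vertices, that share only a vertex $u$. Both are internally triangulated, with $u$ on the boundary. Write the contribution of $V(G_i)\setminus\{u\}$ to $\Psi(G)$ as $7\alpha_i+r_i$, where $0\le r_i\le6$. Let $\omega\in\{2,3\}$ be the contribution of $u$.

Selecting and deleting $u$ leaves weight at most $7\alpha_i+r_i$ on side $i$. Thus $\gamma(G)\le\alpha_1+\alpha_2+1$. Since $G$ is a counterexample,
\[
r_1+r_2+\omega\le6 .
\]
With $u$ blue, $G_i$ has weight at most $7\alpha_i+r_i+2\le7\alpha_i+6$, so $\alpha_i$ vertices dominate its white vertices. Hence $u$ is white in $G$, and on neither side can $\alpha_i$ vertices dominate $u$ as well.

Making $u$ white in $G_i$ raises the penalty by $3$ if $u$ has degree $1$ there, and by at most $2$ otherwise. So for each $i$, either $r_i\ge3$, or $r_i=2$ and $u$ has degree $1$ in $G_i$. This forces $r_1=r_2=2$ and $\deg_G(u)=2$. Then $\omega=3$, contradicting the displayed inequality.

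\paragraph{Conclusion} $G$ is a near-triangulation. As no vertex is adjacent to all others, $n\ge5$.

\subsection{Vertices of degree two}

Call a vertex of degree $2$ a \emph{tip}. By Lemma~\ref{lem:blue}(iii), no tip is blue. All defects of $G$ are therefore white tips, and recolouring every vertex white does not change the weight. \emph{From now on, all vertices of $G$ are white.}

If two tips have a common neighbour $q$, select $q$ and delete it with the two tips. If a tip $y$ has a neighbour $x$ of degree $3$, let $q$ be the middle vertex of the fan of $x$; select $q$ and delete $\{q,x,y\}$. Neither move touches a vertex, and the gains are at least $8$ and $7$. So neither configuration occurs.

Now let $v$ be a tip with neighbours $g,g'$. The degree conditions just proved and the absence of 3-pairs give the hypotheses of Lemma~\ref{lem:two} for $F=G-v$. The defects counted by $\pi_0$ are tips of $G$ other than $v$. So we can select $g$, delete $\{v,g,g'\}$, and go on to gain at least $7+m-m'$. By symmetry we may assume $m\ge m'$, which contradicts~\eqref{eq:gain}.

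\paragraph{Conclusion} $G$ has no defects, and $\Psi(G)=2n$.

\subsection{Chord}\label{sec:chord}

Suppose a chord $uv$ splits $G$ into near-triangulations $G_1$ and $G_2$. Let $G_i$ have $n_i$ vertices besides $u$ and $v$. As there are no tips, $n_i\ge2$. Write $2n_i=7\alpha_i+r_i$ with $0\le r_1\le r_2\le6$, so that
\[
\Psi(G)=7(\alpha_1+\alpha_2)+r_1+r_2+4 .
\]
If $j$ of the vertices $u,v$ are white in $G_i$ and the other $2-j$ are blue, then $\pi(G_i)\le j$. Indeed, every defect of $G_i$ contains $u$ or $v$, and $G_i$ can be a sporadic component only if $j=2$. So $\Psi(G_i)\le7\alpha_i+r_i+4+j$. Each of the following cases gives $7\gamma(G)\le\Psi(G)$.

\begin{description}
\item[$r_1+r_2\le2$.] Make $2-r_1$ of the vertices $u,v$ white in $G_1$ only, and the other $r_1$ white in $G_2$ only. Then $\Psi(G_i)\le7\alpha_i+6$ for both $i$, so $\gamma(G)\le\alpha_1+\alpha_2$.

\item[$r_1\ge5$.] Taking $j=2$ on both sides gives $\gamma(G)\le\alpha_1+\alpha_2+2$.

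\item[$r_1\le4$ and $r_1+r_2\ge3$.] In $G_2$, colour $u,v$ blue and add a white tip adjacent to both. This graph has fewer than $n$ vertices and weight at most $2n_2+7$. So $\alpha_2+1$ vertices dominate its white vertices. We may assume that they avoid the new tip and include, say, $u$. Selecting and deleting $u$ in $G_1$ leaves weight at most $2n_1+2\le7\alpha_1+6$. Thus $\gamma(G)\le\alpha_1+\alpha_2+1$.
\end{description}

\paragraph{Conclusion} $G$ is $3$-connected. The inner vertices of every fan are interior vertices.

\subsection{Deleting a boundary edge}\label{sec:edge}

Let $wx$ be a boundary edge. We say that $x$ is \emph{weak towards} $w$ if $x$ lies in a defect of $G-wx$. A boundary vertex of degree $3$ is weak in both directions.

\begin{claim}\label{cl:weak}
The boundary has length at least $4$. If $w,x,y,z$ are consecutive on it, then:
\begin{enumerate}[label=(\alph*)]
\item $x$ is weak towards $w$, or $w$ is weak towards $x$.
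\item If $x$ is weak towards $w$ and $\deg(x)\ne3$, then $\{x,y\}$ is a 3-pair of $G-wx$. That is, the fan of $x$ is a path $w,q,c,y$, the vertex $y$ has degree $3$, and $q$ is adjacent to $z$.
\end{enumerate}
\end{claim}
\begin{proof}
By minimality, $G-wx$ has positive penalty. By Lemma~\ref{lem:spor}(b), it is not sporadic. So it has a defect, which must contain $w$ or $x$. This proves (a), whatever the length of the boundary.

If $G$ is a triangulation, any face can serve as the outer face, so deleting any edge creates a defect. This requires a vertex $r$ of degree $3$: otherwise only the two non-adjacent ends of the deleted edge could have degree less than $4$, and neither could have degree less than $3$. Also $n\ge6$, as no vertex is adjacent to all others. The triangulation $G-r$ has at least five vertices, so it has no two adjacent vertices of degree $3$. Hence two neighbours of $r$ have degree at least $5$ in $G$. Deleting the edge between them creates no defect, a contradiction.

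In (b), $x$ lies in a 3-pair of $G-wx$. So its fan has the form $w,q,c,y$, the hub is $c$, and the partner of $x$ is $q$ or $y$. If it were $q$, then $N(q)=\{w,x,c\}$ and the rim would contain the chord $wy$.
\end{proof}

\paragraph{Conclusion} Some boundary vertex has degree $3$. In what follows, $s,t,u,v,w,x,y,z$ denote consecutive boundary vertices, not necessarily distinct, read in either direction. The vertex $v$ has degree $3$, and its fan is $u,p,w$.

\subsection{Consecutive vertices of degree three}\label{sec:33}

Suppose $\deg(u)=3$. Then $p$ is adjacent to $t,u,v,w$. The vertices $t$ and $w$ are non-adjacent, since $\{u,v\}$ is not a 3-pair. We try three kinds of move, and Lemma~\ref{lem:move} applies to each.

\begin{description}
\item[Select $p$, delete $\{u,v,p\}$.] This gains $6$. Suppose a defect of the result contains a neighbour $a\ne t,w$ of $p$. By Lemma~\ref{lem:defect}(c), both flanks of $a$ are adjacent to $p$. Deleting $a$ then raises the gain to $8$, by Lemma~\ref{lem:blue}(i). So there is no such defect.

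\item[Select $p$, delete $\{u,v,w,p\}$.] By~\eqref{eq:gain}, the result has penalty at least $2$. Touched vertices have lost only the neighbour $w$. By~\eqref{eq:one}, some white defect $Q$ therefore avoids $x$. It contains a neighbour $a$ of $w$, and $aw$ is not a boundary edge. By Lemma~\ref{lem:defect}(c), both flanks of $a$ are adjacent to $w$. If $Q$ is a 3-pair, the same argument now applies to the partner of $a$. So in the resulting graph, $N[Q]$ consists of neighbours of $w$ and at most one hub. Since $t$ is a boundary vertex not adjacent to $w$, we have $t\notin N[Q]$. Exchanging the roles of $t$ and $w$ gives a second defect $Q'$, with $w\notin N[Q']$.

\item[Select $\{t,w\}$, delete $\{t,u,v,w,p\}$.] A white defect of the result would be a defect of $G-\{u,v,p\}$ containing a neighbour of $p$ other than $t,w$. The first move excludes this, so we gain $10$. Both $Q$ and $Q'$ are still defects, and all their vertices and flanks are blue. The set $Q'$ contains no neighbour of $w$ and no hub, so it misses $N[Q]$. By Lemma~\ref{lem:blue}(i), deleting a vertex of $Q'$ and then one of $Q$ raises the gain to $14$. This contradicts~\eqref{eq:gain}.
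\end{description}

\paragraph{Conclusion} No two consecutive boundary vertices have degree $3$. In particular, $u$ and $w$ have degree at least $4$. So does $p$, because $u$ and $w$ are non-adjacent.

\subsection{The two sides of a vertex of degree three}\label{sec:three}

The near-triangulation $F=G-v$ has minimum degree at least $3$, and $u,p,w,x$ are consecutive on its boundary. We apply Lemma~\ref{lem:two} to the candidates $p$ and $w$. Thus $p$-defects and $w$-defects are defects of $H=G-\{v,p,w\}$.

\begin{claim}\label{cl:bal}
Suppose that the boundary is not a $4$-cycle with $\deg(u)=4$ and $\deg(x)=3$. Then:
\begin{enumerate}[label=(\alph*)]
\item Every $p$-defect meets $N(p)$ only in $u$, and every $w$-defect meets $N(w)$ only in $x$.
\item A $p$-defect exists if and only if a $w$-defect exists, and this happens if and only if $x$ is weak towards $w$.
\item If $\deg(x)=3$, then $y\ne u$, and $y$ lies in a defect of $H-x$ that avoids $N(w)$.
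\end{enumerate}
\end{claim}
\begin{proof}
The assumption ensures that $\{u,x\}$ is not a 3-pair of $F$, so Lemma~\ref{lem:two} applies. We have $\pi_0=0$, because $G$ has no defects and $u\in N(p)$. Deleting $\{v,p,w\}$ and selecting one candidate or the other leads to gains of at least
\[
6+m+k-m'\qquad\text{and}\qquad 6+m'+k'-m .
\]
Both are at most $6$, so $k=k'=0$ and $m=m'$. This gives (a) and the first equivalence in (b).

By (a), a $w$-defect contains $x$ and is also a defect of $G-wx$. Conversely, suppose $x$ is weak towards $w$. Let $q$ follow $w$ in the fan of $x$. Then $q\ne p$, as $\deg(w)\ge4$. If $\deg(x)=3$, then $\{x\}$ is a $w$-defect. Otherwise $\{x,y\}$ is a 3-pair of $G-wx$ with rim $qxyz$. This rim avoids $w$, and it avoids $v$ because the boundary has length at least $4$ and no consecutive vertices of degree $3$. The hub lies inside the rim, so it is not adjacent to $v$ and differs from $p$. Hence the wheel survives in $H$, and $\{x,y\}$ is a $w$-defect.

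For (c), select $w$ and delete $\{v,p,w,x\}$. Every component of $H$ contains a neighbour of $w$, since $G-\{v,p\}$ is connected. This remains true in $H-x$, as the two neighbours $q,y$ of $x$ are adjacent and $q\in N(w)$. So the result has no sporadic component. Its penalty is at least $2$ by~\eqref{eq:gain}. A white defect that avoids $y$ is a $p$-defect, and so contains $u$. The vertex $u$ keeps degree at least $2$: it loses only $v$ and $p$ unless $y=u$, and in that case $\deg(u)\ge5$ by assumption. By~\eqref{eq:one}, some white defect avoids $u$, and it must contain $y$.
\end{proof}

If the boundary is a $4$-cycle and $\deg(x)=3$, then $y=u$, so (c) forces $\deg(u)=4$. Reversing the direction gives $\deg(w)=4$. Then $u$ and $w$ both have the fan $v,p,q,x$, and $G$ is the 3-bifan. So this case does not occur, and \emph{Claim~\ref{cl:bal} holds for every $v$ and both directions.}

\begin{claim}\label{cl:iff}
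The vertex $x$ is weak towards $w$ if and only if $\deg(u)=4$.
\end{claim}
\begin{proof}
We use Claim~\ref{cl:bal}(b). If $\deg(u)=4$, then $\{u\}$ is a $p$-defect.

Suppose that $\deg(u)\ge5$ and there is a $p$-defect. By Claim~\ref{cl:bal}(a), it is a 3-pair that contains $u$ and no other neighbour of $p$. So the fan of $u$ is a path $v,p,q,c,t$, the pair is $\{u,t\}$, and its hub is $c$. Moreover $\deg_G(t)=3$, and $q$ is adjacent to $s$.

By Claim~\ref{cl:bal}(c) in the reverse direction, $s\ne w$ and $s$ lies in a defect of $G-\{v,p,u,t\}$. In that graph, $s$ is adjacent to $c$, to $q$ and to the boundary vertex preceding $s$. It can have no further neighbour, so the triangle $cqs$ is a face. But then the only remaining neighbours of $c$ are $q$ and $s$. This contradicts Lemma~\ref{lem:defect}(b).
\end{proof}

\begin{claim}\label{cl:four}
The vertex $u$ has degree $4$.
\end{claim}
\begin{proof}
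Otherwise $x$ is not weak towards $w$, by Claim~\ref{cl:iff}. So $\deg(x)\ge4$, and there is no $w$-defect. By Claim~\ref{cl:weak}, $w$ has degree $4$; let its fan be $v,p,q,x$.

Select $p$ and delete $\{u,v,w,p\}$. Lemma~\ref{lem:move} applies. We show that every white defect $Q$ of the result contains $t$.
\begin{itemize}
\item $Q$ meets $N(u)$, since otherwise it would be a $w$-defect.
\item If $Q$ avoids $N(w)$, it is a $u$-defect of $G-\{v,p,u\}$. Then $t\in Q$ by Claim~\ref{cl:bal}(a) in the reverse direction.
\item If $Q$ meets $N(w)$, it contains $x$, as $q$ is blue. Suppose $x\ne t$. Then $x$ is not adjacent to $u$, so $Q$ is a 3-pair, and the partner of $x$ is adjacent to $u$. The flanks of $x$ are $q$ and $y$, so this partner is $y$. As there are no chords, $y=t$.
\end{itemize}
If $t$ is white, it keeps degree at least $2$: it loses only $u$, unless it equals $x$, which has degree at least $4$. By~\eqref{eq:one}, the gain is at least $8-1$, contradicting~\eqref{eq:gain}.
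\end{proof}

\paragraph{Conclusion} For every $v$ and both directions, $\deg(u)=\deg(w)=4$ and $x$ is weak towards $w$. In particular, $\deg(x)\in\{3,4\}$.

\subsection{The last two degree patterns}\label{sec:end}

Let $z_1,z_2$ be the boundary vertices that follow $z$.

\subsubsection{Degree pattern $3443$}

Suppose $\deg(x)=4$ for some $v$ and some direction. By Claim~\ref{cl:weak}(b), the fan of $x$ is $w,q,c,y$, the vertex $y$ has degree $3$, and $q$ is adjacent to $z$. Apply the conclusion above to $y$ in the reverse direction. It shows that $\deg(z)=4$ and that $w$ is weak towards $x$, so $q$ is also adjacent to $u$. The fans of $u,w,x,z$ are therefore
\[
v,p,q,t;\qquad v,p,q,x;\qquad w,q,c,y;\qquad y,c,q,z_1 .
\]
The boundary does not have length $4$, since $u$ and $y$ have different degrees. It does not have length $5$, since $u=z$ would give $p=q$. So $u,v,w,x,y,z$ are distinct. The fans also show that $N(p)=\{u,v,w,q\}$ and $N(c)=\{x,y,z,q\}$.

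Select $\{p,c\}$ and delete $\{u,v,w,x,y,z,p,c\}$. Lemma~\ref{lem:move} applies, and only $t$ and $z_1$ can be touched. By~\eqref{eq:one}, the gain is at least $16-2$, unless $t=z_1$ and this vertex has degree $3$. In that case its fan is $u,q,z$, and $G$ is the special heptagon. Both outcomes are contradictions.

\subsubsection{Degree pattern $34343$}

Now the degrees $3$ and $4$ alternate around the boundary. We have excluded such a $4$-cycle, so the boundary has length at least $6$.

Distinct boundary vertices of degree $3$ have distinct interior neighbours. Indeed, suppose $v'\ne v$ is such a vertex adjacent to $p$. It is not adjacent to both $u$ and $w$, so we can choose the direction to make it non-adjacent to $w$. Then $\{v'\}$ is a $p$-defect, contrary to Claim~\ref{cl:bal}(a).

Let $q,r,r'$ be the interior neighbours of $x,z,z_2$, respectively. Then $r\ne p$ and $q\notin\{r,r'\}$. The fan of $y$ is $x,q,r,z$, and the fan of $z_1$ is $z,r,r',z_2$. By Claim~\ref{cl:bal}(c), $y$ lies in a defect of $G-\{v,p,w,x\}$ that avoids $N(w)$. Its neighbours in that graph are $q,r,z$, and $q\in N(w)$. So the defect is the 3-pair $\{y,z\}$, with rim $qyzz_1$. But $q$ is not in the fan of $z_1$.

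This contradiction completes the proof of Theorem~\ref{thm:col}.\qed

\end{document}
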